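# The complete Liouville classification for $p$-harmonic and quasiharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all inclusions between the Liouville classes of Björn, Björn and Shanmugalingam. The known inclusions allow eight membership patterns. We show that all eight occur, for every $1<p<\infty$, among Riemannian manifolds of bounded geometry of any prescribed dimension $d\ge2$. The main step is a nonlinear version of Lyons's instability theorem. We construct a manifold with no nonconstant positive $p$-harmonic function for any $p$, on which an arbitrarily small change of metric creates nonconstant bounded $p$-harmonic functions for all $p$ at once.

## 1. Introduction

Let $1<p<\infty$. Let $X$ be an unbounded proper connected metric space with a locally doubling measure supporting a local $p$-Poincaré inequality. A continuous local Sobolev function $u$ is *$Q$-quasiharmonic* if
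$$\int_{\psi\ne0}g_u^p\,d\mu\le Q\int_{\psi\neq0}g_{u+\psi}^p\,d\mu$$
for all compactly supported Sobolev functions $\psi$. Here $g_u$ is the minimal $p$-weak upper gradient, which equals $|\nabla u|$ on a manifold. The function $u$ is *quasiharmonic* if this holds for some $Q$, and *$p$-harmonic* if it holds with $Q=1$.

Following [4], write $X\in O^p_{HP}$, $O^p_{HB}$, $O^p_{HD}$ or $O^p_{HBD}$ if every $p$-harmonic function on $X$ that is, respectively, positive, bounded, of finite energy, or bounded and of finite energy, is constant. The classes $O^p_{QP}$, $O^p_{QB}$, $O^p_{QD}$, $O^p_{QBD}$ are defined in the same way using quasiharmonic functions. The class of $p$-parabolic spaces is $O^p_{\rm par}$.

### Known results

The following inclusions are known:
$$
\begin{gathered}
O^p_{\rm par}\subset O^p_{QP}\subset O^p_{HP}\cap O^p_{QB},\\
O^p_{HP}\cup O^p_{QB}\subset O^p_{HB}\subset O^p_{HD}=O^p_{HBD}=O^p_{QD}=O^p_{QBD}.
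\end{gathered}\tag{1}
$$
The first is a recent theorem of Björn and Björn [3]. The others are in Björn–Björn–Shanmugalingam [4, Theorem 1.2], which extends Holopainen's classification of manifolds [7].

That theorem also shows that $O^p_{QP}\setminus O^p_{\rm par}$, $O^p_{QB}\setminus O^p_{HP}$ and $O^2_{HD}\setminus O^2_{HB}$ are nonempty. For general $p$, Pansu's results [11] on hyperbolic space give $O^p_{HB}\ne O^p_{HD}$. The theorem of [4] does not decide whether $O^p_{QP}=O^p_{HP}$, whether $O^p_{QB}=O^p_{HB}$, or whether $O^p_{HP}\subset O^p_{QB}$.

These questions are tied to stability under changes of metric. The quasiharmonic classes are bi-Lipschitz invariant, and under local geometric assumptions $O^p_{HD}$ is even invariant under rough isometries [8]. For $p=2$, Lyons [10] found two bi-Lipschitz equivalent surfaces, one in $O^2_{HP}$ and the other outside $O^2_{HB}$. It follows that $O^2_{HP}\not\subset O^2_{QB}$. Benjamini [1] proved instability of $O^2_{HB}$ among manifolds of polynomial growth. Both arguments use linear potential theory, and I know of no counterpart for $p\neq2$.

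### New results

All manifolds below are smooth, connected, orientable and complete, and carry their Riemannian volume. *Bounded geometry* means that the injectivity radius is positive and that the curvature tensor and each of its covariant derivatives are bounded.

**Theorem A.** *Let $1<p<\infty$ and $d\ge2$. Each of the eight membership patterns compatible with (1) is realized by a $d$-manifold of bounded geometry.*

The patterns are listed below, with $+$ denoting membership. The last column names the example constructed in this paper.

| Type | par | QP | HP | QB | HB | HD | Example |
|---|---|---|---|---|---|---|---|
| 1 | + | + | + | + | + | + | $\mathbb R\times S^{d-1}$ |
| 2 | − | + | + | + | + | + | $Y$ |
| 3 | − | − | + | + | + | + | $X_L$, $L$ large |
| 4 | − | − | + | − | + | + | $M_0$ |
| 5 | − | − | − | + | + | + | $X_2$ |
| 6 | − | − | − | − | + | + | $M_0^+$ |
| 7 | − | − | − | − | − | + | $M_b$ |
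| 8 | − | − | − | − | − | − | two copies of $Y$, joined |

Thus every valid inclusion between Boolean combinations of these classes is a formal consequence of (1). In particular, for every $p$ the classes $O^p_{HP}$ and $O^p_{QB}$ are incomparable, and
$$O^p_{\rm par}\subsetneq O^p_{QP}\subsetneq O^p_{HP}\cap O^p_{QB},\qquad O^p_{HP}\cup O^p_{QB}\subsetneq O^p_{HB}\subsetneq O^p_{HD}.$$
The new patterns are types 3 and 6, and type 4 for $p\ne2$.

**Theorem B.** *For every $d\geq2$ there is a one-ended $d$-manifold $(M,g)$ of bounded geometry with the following properties.*

1. *For every $1<p<\infty$, all positive $p$-harmonic functions on $(M,g)$ are constant.*
2. *For every $\delta>0$ and every integer $m\ge2$ there is a metric $g'$ of bounded geometry such that:*
   - *$(1+\delta)^{-1}g\le g'\le(1+\delta)g$, and $|g'-g|_g\to0$ at infinity;*
   - *for every $1<p<\infty$, the set of bounded $p$-harmonic functions on $(M,g')$, with the uniform distance, is isometric to $(\mathbb R^m,\|\cdot\|_\infty)$.*

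Neither metric depends on $p$. Taking $p=d$ shows that $O^d_{HP}$ and $O^d_{HB}$ are not quasiconformally invariant in any dimension $d\ge 2$, even for dilatation arbitrarily close to $1$. For $d=2$, non-invariance is Lyons's theorem. Theorem B also shows that $(M,g)$ carries nonconstant bounded $Q$-quasiharmonic functions for every $p$ and every $Q>1$.

The use of binary words, their symmetries, and a bias detected by the law of large numbers goes back to Lyons [10] and Benjamini [1]. Attaching a lattice along a sequence of points, as in Section 4, is also an idea from [1]. Two devices replace linearity here. Each symmetry is used only on a compact set, where the comparison principle applies. Auxiliary bits then create a drift that reduces the $p$-Laplace equation, up to summable errors, to a linear recursion independent of $p$.

## 2. Preliminaries

Put $\alpha=1-1/p$ and $\phi(t)=|t|^{p-2}t$.

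### Standard facts

We use the following facts; see [2, 6, 7, 9].

**(F1)** The comparison principle holds for $p$-harmonic functions. The Dirichlet problem with continuous data is solvable on smooth relatively compact domains. A locally bounded sequence of $p$-harmonic functions has a subsequence converging locally uniformly to a $p$-harmonic function.

**(F2)** Let $u$ be $p$-harmonic in an open set $U$, and let $\eta\ge0$ be Lipschitz. If $w=(u-s)_+$ and $\eta w$ has compact support in $U$, then
$$\int\eta^p|\nabla w|^p\le C_p\int w^p|\nabla\eta|^p.$$
If $u>0$ and $\eta$ has compact support in $U$, then
$$\int\eta^p|\nabla\log u|^p\le C_p\int|\nabla\eta|^p.$$

**(F3)** Quasiharmonic functions satisfy the maximum and minimum principles. Let $u$ be $Q$-quasiharmonic in a domain $U$, and let $E\subset U$ be compact. Then
$$\max_E(u-s)_+\le C\|(u-s)_+\|_{L^p(U)}.$$
If $u\ge0$, then also $\max_Eu\le C\min_Eu$. Here $C=C(E,U,p,Q)$.

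**(F4)** On a globally doubling manifold with a global $1$-Poincaré inequality these estimates are scale invariant. There are $\Lambda$ and $C$ such that, whenever $B$ is a ball and $u\ge0$ is $Q$-quasiharmonic in $\Lambda B$,
$$\sup_Bu\le C\inf_Bu,\qquad \sup_B(u-s)_+\le C\operatorname{vol}(B)^{-1/p}\|(u-s)_+\|_{L^p(\Lambda B)}.$$

If $A^{-2}g\le g'\le A^2g$, the two $p$-energy densities differ by a factor of at most $A^{p+d}$. So a $Q$-quasiharmonic function for one metric is $A^{2(p+d)}Q$-quasiharmonic for the other. Hence $O^p_{QP}$, $O^p_{QB}$ and $O^p_{QD}=O^p_{HD}$ are bi-Lipschitz invariant.

### Manifolds built from graphs

Fix $d$. For each $j\geq1$, fix a *model junction*: an oriented $d$-sphere with $j$ balls removed, with a metric that is a product near the boundary. Its boundary components, called *ports*, are numbered and identified with the unit sphere $S^{d-1}$ by orientation-preserving isometries.

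Take a connected oriented graph of bounded degree, with edge lengths $\ell(e)\ge2$ and a numbering of the edges at each vertex. Replace each vertex $v$ by a copy $J_v$ of the model junction with $\deg v$ ports. Replace each edge $e$ by the *tube* $T_e=[0,\ell(e)]\times S^{d-1}$. Glue the tail of each tube to its port by the identity, and the head by a fixed reflection.

The result is a complete orientable manifold of bounded geometry. The *cell* $\widehat J_v$ is $J_v$ together with the adjacent piece of length $1$ of each tube at $v$.

Suppose the lengths are changed from $\ell$ to $\ell'\ge\frac23\ell$. We identify the two manifolds by the identity on junctions and by
$$t\mapsto t+(\ell'-\ell)\chi(t/\ell)\tag{2}$$
on tubes. Here $\chi$ is smooth, equals $0$ near $0$ and $1$ near $1$, and satisfies $0\le\chi'\le2$. This is a diffeomorphism, and the derivative of (2) differs from $1$ by at most $2|\ell'/\ell-1|$.

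On a tube of length at least $L\ge2$, the *long cutoff* equals $1$ up to distance $1$ from a given end, then decreases linearly to $0$ at distance $1+L/3$. Its energy is at most $CL^{1-p}$.

**Lemma 1.** *Suppose all tubes at $v$ have length at least $L\ge2$. Let $u$ be $p$-harmonic in the interior of the union of $J_v$ and these tubes. If $u>0$, then $\operatorname{osc}_{J_v}\log u\le CL^{-\alpha}$. If $|u|\le1$, then $\operatorname{osc}_{J_v}u\le CL^{-\alpha}$. Here $C=C(p,d,\deg v)$.*

*Proof.* Let $u>0$. By (F2) with long cutoffs, $\|\nabla\log u\|_{L^p(\widehat J_v)}\le CL^{-\alpha}$. On the $\frac12$-neighbourhood $U$ of $J_v$, Harnack's inequality gives $u\le C\min_{J_v}u$. Hence
$$\|\nabla u\|_{L^p(U)}\le CL^{-\alpha}\min_{J_v}u.$$
The Poincaré inequality on $U$, together with (F3) applied to $\pm u$, gives $\operatorname{osc}_{J_v}u\le CL^{-\alpha}\min_{J_v}u$. This proves the first claim. For the second, apply the first to $u+2$. ∎

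Let $u$ be continuous on $T_e$ and $p$-harmonic in its interior. Define its *slope* $s_e$ by
$$\operatorname{vol}(S^{d-1})\,\phi(s_e)=\int_{T_e}|\nabla u|^{p-2}\langle\nabla u,\nabla\psi\rangle,$$
where $\psi$ is a Sobolev function equal to $0$ near the tail and $1$ near the head. By the weak $p$-Laplace equation, the integral does not depend on $\psi$.

**Lemma 2.** (a) *We have*
$$\min_{\rm head}u-\max_{\rm tail}u\le\ell(e)s_e\le\max_{\rm head}u-\min_{\rm tail}u.$$

(b) *If $u$ is $p$-harmonic in the interior of the union of $J_v$ and its tubes, then*
$$\sum_{e\text{ leaving }v}\phi(s_e)=\sum_{e\text{ entering }v}\phi(s_e).$$

*Proof.* (a) Take $A>\max_{\rm tail}u$ and $B<\min_{\rm head}u$. The function $h=A+(B-A)t/\ell(e)$ has slope $(B-A)/\ell(e)$. For small $\tau>0$, the function $\psi=\min\{1,(u-h)_+/\tau\}$ is admissible in the definition of slope. Therefore
$$\operatorname{vol}(S^{d-1})\Bigl(\phi(s_e)-\phi\bigl(\tfrac{B-A}{\ell(e)}\bigr)\Bigr)=\frac1\tau\int_{0<u-h<\tau}\bigl\langle|\nabla u|^{p-2}\nabla u-|\nabla h|^{p-2}\nabla h,\nabla u-\nabla h\bigr\rangle\ge0.$$
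This gives the lower bound. Applying it to $-u$ gives the upper bound.

(b) Test the equation with a function equal to $1$ near $J_v$ and $0$ near the far ends of the tubes. ∎

## 3. Instability for all exponents

In this section $C,c>0$ depend only on $p$ and $d$.

### 3.1. The construction

Take *signal symbols* $x_1,x_2,\dots$ and *auxiliary symbols* $y_1,y_2,\dots$. For $n\ge0$ define the window
$$W_n=\{x_j:(j-1)^2<n<16j^2\}\cup\{y_j:n\le j<2n\}.$$
The vertices of *level* $n$ are the elements of $\{\pm1\}^{W_n}$. Each element of $\{\pm1\}^{W_n\cup W_{n+1}}$ is an edge, directed from its restriction to $W_n$ to its restriction to $W_{n+1}$. The unique vertex of level $0$ is the *root*.

An edge leaving a vertex of level $n$ is labelled there by its restriction to $W_{n+1}\setminus W_n$. An entering edge is labelled by its restriction to $W_{n-1}\setminus W_n$. Assign ports according to direction and label, in the same way at all vertices of a given level.

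If $k^2\le n<(k+1)^2$, we say that the vertices of level $n$, and the edges leaving them, belong to *stage* $k$. Put
$$I_k=\{j:k/4<j\le k\},\qquad\Sigma_k=\{\pm1\}^{I_k}.$$
The following facts are read off from the definition.

- The signal bits of a vertex of level $k^2$ form an element of $\Sigma_k$.
- The signal bits of any other vertex of stage $k$, and of any edge of stage $k$, form a pair $(z,\xi)\in\Sigma_k\times\{\pm1\}$, where $\xi$ is the value of $x_{k+1}$. We write $z*\xi\in\Sigma_{k+1}$ for the restriction of this pair to $I_{k+1}$.
- A vertex of nonsquare level has two entering and four leaving edges.
- A vertex of level $k^2\geq1$ has at most four entering edges. It has eight leaving edges, four for each value of $\xi$.

Every vertex is joined to the root, and any two vertices have a common descendant. So the graph is connected and one-ended, and its degrees are at most $12$.

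A *bias* is a sequence $b$ of functions $b_k:\Sigma_k\to[-\frac12,\frac12]$. Give an edge of stage $k$ with signal bits $(z,\xi)$ the length
$$\ell(e)=\frac{2^{k+2}}{1+\xi b_k(z)}.$$
Let $M_b$ be the resulting manifold, and write $M_0$ when $b\equiv0$. Let $M_b^+$ be obtained by giving the root one more port and attaching $[0,\infty)\times S^{d-1}$ there.

Let $\Omega_K\subset M_b$ be the interior of the union of the junctions of levels less than $K^2$ and the tubes leaving them. These smooth relatively compact domains exhaust $M_b$.

For $2\le K\le\infty$, a *$K$-solution* is a continuous function $u$ on the union of the junctions and tubes between levels $1$ and $K^2$ inclusive, such that:

- $|u|\le1$;
- $u$ is $p$-harmonic off the junctions of levels $1$ and $K^2$;
- if $K<\infty$, then on each junction of level $K^2$, $u$ is a constant depending only on the signal bits.

This definition does not involve the root, so it is the same for $M_b$ and $M_b^+$.

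### 3.2. Flipping bits

**Lemma 3.** *Let $v,v'$ be vertices of the same level $n\ge1$, in stage $k$.*

(a) *If $u$ is a $K$-solution, $n\le K^2$, and $v,v'$ have the same signal bits, then $\operatorname{osc}_{J_v\cup J_{v'}}u\le Ce^{-ck}$.*

(b) *If $u>0$ is $p$-harmonic on $M_0$ or $M_0^+$, then $\operatorname{osc}_{J_v\cup J_{v'}}\log u\le Ce^{-ck}$.*

*Proof.* We may assume $k\ge16$, using boundedness in (a) and Harnack's inequality in (b). In (a) we may also assume $n<K^2$. In (b) put $K=\infty$.

Fix a symbol in $W_n$, which in case (a) is auxiliary. The levels whose windows contain it form a finite interval $[n_1,n_2]$. For $x_j$ we have $n_1-1=(j-1)^2$ and $j>k/4$. For $y_j$ we have $n_1>n/2$. In both cases level $n_1-1$ belongs to a stage at least $k/4-1$.

Let $D$ be the compact union of the junctions of levels $n_1,\dots,\min\{n_2,K^2-1\}$ and all tubes adjacent to them. Changing the sign of the chosen bit preserves all edge lengths. It also preserves the port labels at every junction of $D$, because the chosen symbol belongs to the window there. It therefore induces an isometry $\sigma:D\to D$.

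Let $q\in\partial D$. There are two cases.

- The points $q$ and $\sigma q$ lie in the same junction, of level $n_1-1$ or $n_2+1$.
- They lie in junctions of level $K^2$ with the same signal bits, and so $u(q)=u(\sigma q)$.

Tubes at a vertex of stage $i$ have length at least $2^i$. In case (a), Lemma 1 therefore gives
$$|u\circ\sigma-u|\le C2^{-\alpha k/4}\quad\text{on }\partial D.$$
In case (b) it gives the same bound for $|\log(u\circ\sigma)-\log u|$. The function $u\circ\sigma$ is $p$-harmonic in the interior of $D$. Comparing it with $u\pm\text{const}$ in (a), and with constant multiples of $u$ in (b), extends these bounds to all of $D$.

One passes from $v$ to $v'$ by at most $|W_n|\le2(k+1)^2$ flips. Add the estimates, and apply Lemma 1 to $J_v$ and $J_{v'}$. The resulting bound is $Ck^22^{-\alpha k/4}$. ∎

**Corollary 4.** *$M_0\in O^p_{HP}$ for every $1<p<\infty$.*

*Proof.* Let $u>0$ be $p$-harmonic. Lemma 3(b) and the maximum and minimum principles give $\operatorname{osc}_{\Omega_K}\log u\le Ce^{-cK}$. Let $K\to\infty$. ∎

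### 3.3. Linearization

For $f:\Sigma_{k+1}\to\mathbb R$ put
$$P_kf(z)=\sum_{\xi=\pm1}\frac{1+\xi b_k(z)}2\,f(z*\xi),\qquad z\in\Sigma_k.$$
These are Markov operators, and they do not depend on $p$.

Mark a point in each junction. Let $U_k(z)$ be the value of $u$ at the marked point of the junction of level $k^2$ with signal bits $z$ and all auxiliary bits $+1$.

**Proposition 5.** *If $u$ is a $K$-solution and $1\le k<K$, then*
$$\|U_k-P_kU_{k+1}\|_\infty\le Ce^{-ck}.$$

*Proof.* We may assume $k\ge3$. Write $A\approx B$ for $|A-B|\le Ce^{-ck}$. The constants will change only a fixed number of times.

Put $\Delta_e=\ell(e)s_e$. For edges of stage $k-1$ or $k$, Lemmas 1 and 2(a) give $|\Delta_e|\le2$ and
$$\Delta_e\approx u(\text{head of }e)-u(\text{tail of }e),\tag{3}$$
where $u$ is evaluated at the marked points of the two junctions.

Let $e_0,\dots,e_{2k}$ be any directed path from level $k^2$ to level $(k+1)^2$. All its edges have the same signal bits $(z,\xi)$.

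Consider the vertex between $e_{i-1}$ and $e_i$. Its six edges have equal length. The heads of its four leaving edges have the same signal bits, and so do the tails of its two entering edges. By (3) and Lemma 3(a), we have $\Delta_e\approx\Delta_{e_i}$ for the leaving edges and $\Delta_e\approx\Delta_{e_{i-1}}$ for the entering edges.

Lemma 2(b) and the intermediate value theorem now give $4\phi(A)=2\phi(B)$ for some $A\approx\Delta_{e_i}$ and $B\approx\Delta_{e_{i-1}}$. Thus
$$\Delta_{e_i}\approx\theta\Delta_{e_{i-1}},\qquad\theta=2^{-1/(p-1)}<1.$$
On iterating, the errors sum geometrically, so $\Delta_{e_i}\approx\theta^i\Delta_{e_0}$ uniformly in $i$. Sum (3) along the path, and absorb the factor $2k+1$ by decreasing $c$. We obtain
$$\Delta_{e_0}\approx(1-\theta)\bigl(U_{k+1}(z*\xi)-U_k(z)\bigr),\qquad\Delta_{e_{2k}}\approx0.\tag{4}$$
The same argument in stage $k-1$ gives $\Delta_e\approx0$ for every edge entering level $k^2$.

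Now take a vertex of level $k^2$ with signal bits $z$, and put
$$\gamma_\xi=(1+\xi b_k(z))(1-\theta)\bigl(U_{k+1}(z*\xi)-U_k(z)\bigr).$$
By (4), each of its four leaving edges with new signal bit $\xi$ satisfies $2^{k+2}s_e\approx\gamma_\xi$. Each entering edge satisfies $2^{k+2}|s_e|\le3|\Delta_e|\approx0$.

Both $\phi$ and $\phi^{-1}$ are odd, homogeneous, and Hölder continuous on bounded sets. Lemma 2(b) therefore gives $\phi(\gamma_{1})+\phi(\gamma_{-1})\approx0$, and hence $\gamma_{1}+\gamma_{-1}\approx0$. Finally,
$$\gamma_{1}+\gamma_{-1}=2(1-\theta)\bigl(P_kU_{k+1}(z)-U_k(z)\bigr).\qquad∎$$

Let $\mathcal H(b)$ be the space of uniformly bounded sequences of functions $h_k:\Sigma_k\to\mathbb R$ with $h_k=P_kh_{k+1}$. Its norm is $\|h\|=\sup_k\|h_k\|_\infty=\lim_k\|h_k\|_\infty$.

**Theorem 6.** *For every bias $b$ and every $1<p<\infty$, the relation $\|U_k-h_k\|_\infty\to0$ defines an isometric bijection $u\mapsto h$ from the bounded $p$-harmonic functions on $M_b$ onto $\mathcal H(b)$.*

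*Proof.* Let $u\not\equiv0$ be bounded and $p$-harmonic. Apply Proposition 5 to $u/\|u\|_\infty$. Each $P_k$ is a contraction and the errors are summable. So
$$h_k=\lim_{K\to\infty}P_k\cdots P_{K-1}U_K$$
exists, defines an element of $\mathcal H(b)$, and satisfies $\|U_k-h_k\|_\infty\le C\|u\|_\infty e^{-ck}$. The formula for the norm shows that no other element of $\mathcal H(b)$ is asymptotic to $(U_k)$.

If $u,u'$ correspond to $h,h'$, the comparison principle and Lemma 3(a) give
$$\|u-u'\|_\infty=\lim_{K\to\infty}\max_{\partial\Omega_K}|u-u'|=\lim_{K\to\infty}\|h_K-h'_K\|_\infty=\|h-h'\|.$$

For surjectivity, by homogeneity it suffices to treat $\|h\|\le1$. Solve the Dirichlet problem in $\Omega_K$ with the value $h_K(z)$ on every junction of level $K^2$ with signal bits $z$. This gives a $K$-solution $u^{(K)}$. By Proposition 5,
$$\|U^{(K)}_k-h_k\|_\infty\le Ce^{-ck},\qquad1\le k\le K.\tag{5}$$
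By (F1), a subsequence converges to a bounded $p$-harmonic function on $M_b$. By (5), this function corresponds to $h$. ∎

### 3.4. Choosing the bias

**Lemma 7.** *Let $m\ge2$ and $0<\varepsilon\le\frac12$. There is a bias with $|b_k|\le\varepsilon$ and $\|b_k\|_\infty\to0$ such that $\mathcal H(b)$ is linearly isometric to $(\mathbb R^m,\|\cdot\|_\infty)$.*

*Proof.* For $r\ge0$ put $B_r=\{2^r,\dots,2^{r+1}-1\}$ and $\varepsilon_r=\varepsilon/(r+1)$. Given the signal bits indexed by $B_r$, let $a_r$ be the least $a\in\{1,\dots,m\}$ minimizing
$$\Bigl|2^{-r}\sum_{j\in B_r}x_j-\varepsilon_r\frac am\Bigr|.$$
For large $r$ every value of $a_r$ is attained, since the possible averages have spacing $2^{1-r}$.

Set $b_0=0$, and
$$b_k=\varepsilon_{r+1}\frac{a_r}m\qquad\text{when }k+1\in B_{r+1}.$$
This is a function on $\Sigma_k$, because $B_r\subset I_k$ for these $k$.

Let $(Z_k)$ be the Markov chain with transition operators $P_k$, and put $k_r=2^{r+1}-1$. Given the history up to time $k_r$, the bits of $B_{r+1}$ are independent with mean $\varepsilon_{r+1}a_r/m$. By induction, the conditional law of all later bits depends only on $a_r$. By Hoeffding's inequality, the conditional probability that $a_{r+1}\ne a_r$ is at most
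$$q_r=2\exp\bigl(-2^r\varepsilon_{r+1}^2/(4m^2)\bigr).$$
These numbers are summable. So from any starting state, $a_r$ is almost surely eventually equal to some $a_\infty$, and
$$\mathbb P(a_\infty\ne a_r\mid Z_{k_r})\le\sum_{s\ge r}q_s\longrightarrow0.$$

For $f:\{1,\dots,m\}\to\mathbb R$ define $h^f_k(z)=\mathbb E[f(a_\infty)\mid Z_k=z]$. Then $h^f\in\mathcal H(b)$, and the last estimate shows that $\|h^f\|=\|f\|_\infty$.

Conversely, let $h\in\mathcal H(b)$. For $K\ge4k_r$, the state $Z_K$ contains only bits written after time $k_r$. Hence $h_{k_r}=\mathbb E[h_K(Z_K)\mid Z_{k_r}]$ has the form $f_r(a_r)$. For large $r$, the identity $h_{k_r}=\mathbb E[f_{r+1}(a_{r+1})\mid Z_{k_r}]$ gives
$$\|f_r-f_{r+1}\|_\infty\le2\|h\|q_r.$$
So $f_r$ converges to some $f$. Letting $r\to\infty$ in $h_k(z)=\mathbb E[f_r(a_r)\mid Z_k=z]$ gives $h=h^f$. ∎

**Proof of Theorem B.** Take $(M,g)=M_0$. Part 1 is Corollary 4.

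For part 2, take $b$ from Lemma 7, and let $g'$ be the metric of $M_b$ pulled back by (2). On tubes of stage $k$, the derivative of (2) differs from $1$ by at most $4\|b_k\|_\infty$. For small $\varepsilon$ this gives both assertions about $g'$. Theorem 6 and Lemma 7 identify the bounded $p$-harmonic functions. ∎

### 3.5. Types 4, 6 and 7

Fix $b$ from Lemma 7 with $m=2$. We have $M_0\in O^p_{HP}$ and $M_b\notin O^p_{HB}$. Bi-Lipschitz invariance and (1) give $M_0\notin O^p_{QB}$ and $M_b\in O^p_{HD}$. So $M_0$ has type 4 and $M_b$ has type 7.

**Proposition 8.** *For every $1<p<\infty$, $M_0^+\in O^p_{HB}\setminus(O^p_{HP}\cup O^p_{QB})$.*

*Proof.* Let $\Omega_K^+$ be the analogue of $\Omega_K$ that includes the infinite tube. Let $\Omega'_K$ be $\Omega_K^+$ with this tube cut at distance $K$ from the root.

*Membership in $O^p_{HB}$.* Let $u$ be bounded and $p$-harmonic. We may assume $u\ge1$. For $s>\max_{\partial\Omega_K^+}u$, apply (F2) to $w=(u-s)_+$ in $\Omega_K^+$. Use a cutoff that decreases from $1$ to $0$ between distances $R$ and $2R$ along the infinite tube. The right-hand side is $O(R^{1-p})$, so $w$ is constant and hence zero.

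The same argument applies to $-u$. Thus $u$ obeys the maximum and minimum principles in $\Omega_K^+$. The proof of Corollary 4 now shows that $u$ is constant.

*Non-membership in $O^p_{QB}$.* Choose a nonconstant $h\in\mathcal H(b)$ with $\|h\|\le1$. Solve the Dirichlet problem in $\Omega_K'\subset M_b^+$, with data $h_K$ at level $K^2$ and $0$ on the cut. The solutions restrict to $K$-solutions, so they satisfy (5). A subsequential limit is a nonconstant bounded $p$-harmonic function on $M_b^+$. It is quasiharmonic on $M_0^+$.

*Non-membership in $O^p_{HP}$.* Solve the Dirichlet problem in $\Omega_K'\subset M_0^+$, with data $0$ at level $K^2$ and a positive constant on the cut. Choose the constant so that the maximum over the root junction is $1$.

By the maximum principle, the solution restricts to a $K$-solution. So (5) holds with $h=0$. By Harnack's inequality the solutions are locally uniformly bounded. A subsequential limit $u\ge0$ has maximum $1$ on the root junction, while $\|U_k\|_\infty\to0$. Hence $u+1$ is positive, $p$-harmonic and nonconstant. ∎

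## 4. Instability inside $O^p_{QB}$

Fix $p$ and $d$. We construct two bi-Lipschitz equivalent manifolds in $O^p_{QB}$, exactly one of which belongs to $O^p_{HP}$.

### 4.1. The construction

Consider two junctions, each with two or three ports, joined by a tube of length $2$. Let $H=H(p,d)\ge2$ be a Harnack constant for every such set, valid for nonnegative $p$-harmonic functions in the interior of the union of the two cells. Choose an integer $N>p$ so large that
$$\rho:=4^{1-N/p}H<1.\tag{6}$$

Let $Y$ be the manifold built from the lattice $\mathbb Z^N$, with all lengths $2$ and periodic orientations and port numbering. It is a $\mathbb Z^N$-cover of a closed manifold. Hence it is globally doubling, supports a global $1$-Poincaré inequality, and its balls of radius $r\ge1$ have volume comparable to $r^N$; see [5]. In particular, (F4) holds on $Y$.

Put $z_k=(4^k,0,\dots,0)$ for $k\ge1$, and add new vertices $v_1,v_2,\dots$ to the lattice. Join $v_k$ to $z_k$ by a *rung* of length $2$. Join $v_k$ to $v_{k+1}$ by a *rail* of length $L\ge2$. Call the resulting manifold $X_L$. By (2), all the $X_L$ are bi-Lipschitz equivalent.

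From now on, constants may depend on $p,d,N$ and the quasiharmonicity constant $Q$, **but not on $L$**.

Let $Y'=\bigcup_{x\in\mathbb Z^N}\widehat J_x\subset X_L$. Outside the *special cells* $\widehat J_{z_k}$, it coincides with $Y$. With $q=Np/(N-p)$, every Sobolev function $w$ on $Y'$ with bounded support satisfies
$$\Bigl(\sum_{x\in\mathbb Z^N}\|w\|^q_{L^p(\widehat J_x)}\Bigr)^{1/q}\le C\|\nabla w\|_{L^p(Y')}.\tag{7}$$
To see this, let $\bar w(x)$ be the mean of $w$ on $\widehat J_x$. For adjacent $x,y$, the Poincaré inequality gives
$$|\bar w(x)-\bar w(y)|\le C\|\nabla w\|_{L^p(\widehat J_x\cup\widehat J_y)},\qquad\|w\|_{L^p(\widehat J_x)}\le C|\bar w(x)|+C\|\nabla w\|_{L^p(\widehat J_x)}.$$
Now use the Sobolev inequality $\|\bar w\|_{\ell^q}\le C\|\nabla\bar w\|_{\ell^p}$ on $\mathbb Z^N$ [12], and $\ell^p\subset\ell^q$. The same proof gives (7) on $Y$.

With $|x|$ the maximum norm, define
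$$S_k=\bigcup_{|x|=2\cdot4^k}\widehat J_x,\qquad Y_k=\bigcup_{|x|<2\cdot4^k}\widehat J_x,\qquad A_k=\bigcup_{2\cdot4^{k-1}<|x|<2\cdot4^k}\widehat J_x,$$
and put $R_k=\widehat J_{z_k}\cup\widehat J_{v_k}$. The only special cell in $A_k$ is $\widehat J_{z_k}$.

Let $D_k$ be the union of $Y_k$, the sets $R_1,\dots,R_k$, and the rails between them. These compact sets have smooth boundary, exhaust $X_L$, and satisfy $\partial D_k\subset S_k\cup R_k$.

If $u\ge0$ is $Q$-quasiharmonic on $X_L$ and $k$ is large, then
$$\max_{R_k}u\le C\min_{R_k}u,\qquad\max_{S_{k-1}\cup S_k}u\le C\min_{S_{k-1}\cup S_k}u,\qquad\max_{R_k}u\le C^k\max_{S_k}u.\tag{8}$$

The first inequality is (F3). For the second, join $S_{k-1}$ to $S_k$ along the negative first axis. The resulting connected set is covered by a bounded number of balls of radius $c4^k$ whose $\Lambda$-dilates miss all special cells. Apply (F4) to these balls.

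For the third, go from $z_k$ to $2z_k$ along the first axis. After a bounded number of applications of (F3), apply (F4) to balls whose radii are a small fixed multiple of their distance from $\widehat J_{z_k}$. Only $O(k)$ balls are needed.

A *rung cutoff* equals $1$ on the half of a rung lying in $Y'$, vanishes near the opposite end, and has gradient at most $2$.

### 4.2. Bounded quasiharmonic functions

**Proposition 9.** *If $u$ is quasiharmonic on $X_L$ and $\inf u=0$, then $\max_{S_k}u\to0$. Consequently $X_L\in O^p_{QB}$.*

*Proof.* By Harnack's inequality we may assume $u>0$. Let $k$ be large, and put $t=\frac12\min_{S_{k-1}\cup S_k}u$.

Let $G$ be the union of $A_k$ and the $k$th rung. Let $\eta$ equal $1$ on $A_k$ and the rung cutoff on the rung. The function $\psi=(t\eta-u)_+$ on $G$ vanishes near $\partial G$, and we extend it by zero. Since $u+\psi=t\eta$ where $\psi\ne0$, quasiharmonicity gives
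$$\int_{A_k\cap\{u<t\}}|\nabla u|^p\le Qt^p\int_G|\nabla\eta|^p\le Ct^p.$$

Apply (7) to the function equal to $(t-u)_+$ on $A_k$ and zero elsewhere on $Y'$. It follows that the number of cells of $A_k$ on which $u\le t/2$ throughout is bounded independently of $k$. So $u>t/2$ at some point within a bounded number of cells of $\widehat J_{z_k}$. Harnack's inequality then gives $\min_{R_k}u\ge ct$.

By the minimum principle and (8), $u\ge c\max_{S_k}u$ throughout $D_k$. Therefore
$$c\limsup_{k\to\infty}\max_{S_k}u\le\inf u=0.$$

If $u$ is any bounded quasiharmonic function, apply this to $u-\inf u$ and to $\sup u-u$. We get $\sup u=\inf u$. ∎

### 4.3. Long rails

**Proposition 10.** *If $L$ is sufficiently large, then $X_L\in O^p_{HP}$.*

*Proof.* Otherwise there is a $p$-harmonic function $u>0$ with $\inf u=0$. Put
$$m_k=\max_{R_k}u,\qquad\sigma_k=\max_{S_{k-1}\cup S_k}u.$$
By Proposition 9, $\sigma_k\to0$. The numbers $\max_{D_k}u$ are positive and nondecreasing. By the maximum principle, they therefore equal $m_k$ for large $k$. In particular, $\sigma_k=o(m_k)$.

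Apply (F2) to $w=(u-2\sigma_k)_+$ in the interior of the union of $A_k$, $R_k$ and the two rails at $v_k$. Take $\eta=1$ on $A_k\cup R_k$, with long cutoffs on the rails. Both rails lie in $D_{k+1}$, so
$$\|\nabla w\|_{L^p(A_k)}\le CL^{-\alpha}m_{k+1}.$$
By (8), $w\ge cm_k$ on $\widehat J_{z_k}$ for large $k$. Applying (7) to $w|_{A_k}$, extended by zero to $Y'$, yields
$$m_{k+1}\ge c_1L^\alpha m_k\qquad\text{for all large }k.$$

On the other hand, (8) and $\sigma_k\to0$ give $m_k\le C_1^k$ for large $k$. The constants $c_1$ and $C_1$ depend on neither $L$ nor $u$. This is a contradiction once $c_1L^\alpha>C_1$. ∎

### 4.4. Short rails

**Proposition 11.** *$X_2\notin O^p_{HP}$.*

*Proof.* The boundary of $D_K$ consists of a part in $S_K$ and one cross-section of a rail. Let $u_K$ solve the Dirichlet problem in the interior of $D_K$, with data $0$ on the first part and a positive constant on the second. Normalize it by $\max_{J_{v_1}}u_K=1$.

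By the definition of $H$, we have $u_K\le H^{j-1}$ on $J_{v_j}$ for $j\le K$. Hence, by (F3), $u_K\le CH^j$ on the $j$th rung.

Put $\tau_k=\max_{S_k}u_K$ for $k<K$, and $\tau_K=0$. Fix $k<K$ and $s>\tau_{k+1}$, and let $w=(u_K-s)_+$. Apply (F2) in the interior of the union of $Y_{k+1}$ and the first $k+1$ rungs. Take $\eta=1$ on $Y_{k+1}$, with rung cutoffs on the rungs. This gives
$$\|\nabla w\|_{L^p(Y_{k+1})}\le C\Bigl(\sum_{j\le k+1}H^{jp}\Bigr)^{1/p}\le CH^k.$$
The set $Y_{k+1}$ has at most $C4^{kN}$ cells, and $1/p-1/q=1/N$. So (7) and Hölder's inequality give
$$\|w\|_{L^p(Y_{k+1})}\le C4^kH^k.$$

There is $k_0$, independent of $K$, such that for $k\ge k_0$ every point of $S_k$ is the centre of a ball of radius $c4^k$ whose $\Lambda$-dilate lies in $Y_{k+1}$ and misses the special cells. By (F4) and (6),
$$\max_{S_k}w\le C4^{-kN/p}4^kH^k=C\rho^k.$$
Letting $s\downarrow\tau_{k+1}$ gives $\tau_k\le\tau_{k+1}+C\rho^k$. Summing, we obtain $\tau_k\le C\rho^k$ for $k_0\le k<K$, uniformly in $K$.

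By Harnack's inequality and (F1), a subsequence of $(u_K)$ converges to a $p$-harmonic function $u\ge0$ on $X_2$. It satisfies $\max_{J_{v_1}}u=1$ and $\max_{S_k}u\to0$. So $u+1$ is positive, $p$-harmonic and nonconstant. ∎

## 5. Proof of Theorem A

A space in $O^p_{QP}$ has type 1 or 2, and a space outside $O^p_{HB}$ has type 7 or 8. For a space in $O^p_{HB}\setminus O^p_{QP}$, membership in $O^p_{HP}$ and in $O^p_{QB}$ leaves the four types 3–6. So the table lists all patterns compatible with (1). They are realized as follows.

- **Type 1.** The cylinder $\mathbb R\times S^{d-1}$ is $p$-parabolic, since linear cutoffs of length $R$ have energy $O(R^{1-p})$.
- **Type 2.** Applying (F4) to $u-\inf u$ on large balls shows that $Y\in O^p_{QP}$. By (7), $Y$ is not $p$-parabolic.
- **Type 5.** Propositions 9 and 11 give $X_2\in O^p_{QB}\setminus O^p_{HP}$.
- **Type 3.** For large $L$, Propositions 9 and 10 give $X_L\in O^p_{HP}\cap O^p_{QB}$. Since $X_L$ is bi-Lipschitz equivalent to $X_2$, Proposition 11 gives $X_L\notin O^p_{QP}$.
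- **Types 4, 6 and 7.** These are $M_0$, $M_0^+$ and $M_b$, by Section 3.5.
- **Type 8.** Join two copies of $\mathbb Z^N$ by one edge, and give all edges length $2$. Inequality (7) holds, with the same proof, on each half of the resulting manifold. So both ends are $p$-hyperbolic. A space with two $p$-hyperbolic ends does not belong to $O^p_{HBD}$, by [4, Theorem 1.3].

All these manifolds have dimension $d$ and bounded geometry. ∎
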